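# Optimal Competitive Algorithms for Every Class of Online Bundle Allocation with Application to Multidimensional Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal competitive ratio of fractional online allocation for every class of bundle valuations with bounded marginal values, when the number of knapsacks is unrestricted. The ratio is the reciprocal of the value of a one-shot pricing game played on a single item. A strategy for one player is the threshold function of a deterministic primal-dual algorithm. A strategy for the other player generates instances that are hard for all randomized algorithms. The online primal-dual method therefore loses nothing on any problem of this kind. By solving the game, we obtain the exact ratio of online multidimensional knapsack and online packing linear programs for every column sparsity and coefficient range. We also obtain the exact ratio of fractional online multiple knapsack with arbitrary concave values.

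## 1 Introduction

Many systems must commit limited resources to requests without knowing later demand. Examples include cloud platforms, communication networks, advertising markets and charging stations. A common policy prices each resource by a threshold function of its utilization and serves the requests that are worth their price.

Such policies are optimal for one-way trading [7], online knapsack [24] and several matching problems [4, 6, 13]. Each of these results needs a threshold and a hard instance designed for the problem at hand. Sun et al. [19] asked whether one approach could serve all the variants, and proposed deriving thresholds from worst-case instances. Their method comes within an additive one of optimal for the fractional online multiple knapsack problem (FOMKP). They noted that it gives no improvement for multidimensional knapsack or online packing, whose worst cases were not understood. This leaves a basic question: *Can a threshold function always deliver the optimal competitive ratio, and can it be found without first guessing a hard instance?*

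**Contributions of This Paper.** We answer yes to both parts for every problem that is defined by a class of bundle valuations. The valuations need not be submodular, symmetric or monotone. Our contributions are as follows.

- We show that the optimal competitive ratio of any such class is determined by a one-shot pricing game, and that a primal-dual threshold algorithm comes arbitrarily close to it (Theorem 3.4).
- For classes closed under offering a choice of locations, we show that the standard threshold algorithm of [19, 24] attains the optimum (Theorem 3.5).
- We solve the game for multidimensional knapsack and online packing with $d$ nonzero coefficients per item and fluctuation ratio $\theta$ (Theorem 3.6). For $d\ge2$, the exact ratio grows as $\ln(d\theta)+\ln\ln(d\theta)+O(1)$.
- We close the gap in [19] for FOMKP, and we remove the restriction to aggregate or separable values (Theorem 3.7).

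**Related Work.** Three lines of work are closest to ours.

*The Online Knapsack Problem.* The optimal ratio for one knapsack with small items is $1+\ln\theta$ [24]. Ma and Simchi-Levi [13] found the optimal ratio for many knapsacks with linear values. The constant in Theorem 3.7 and its lower bound are due to them; the new part is that this constant is attainable for all concave values. Lin et al. [12] treat separable concave values and are optimal when there are few knapsacks.

*The Online Packing Problem.* Logarithmic upper and lower bounds go back to Buchbinder and Naor [5]. Yang et al. [23] give order-optimal thresholds under a different normalization. For unweighted hypergraph matching the ratio is $(1+o(1))\ln d$ [20]. With two resources per option, it is $2$ under edge arrivals [8] and $(e+1)/(e-1)$ under vertex arrivals [3].

*General Frameworks.* Devanur and Jain [6] and Huang and Kim [9] characterize optimal ratios for concave returns and production costs through differential equations. Patton [14] proves a $1-1/e$ guarantee for all concave objectives with diminishing returns. Kesselheim et al. [11] derive guarantees from minimax and martingale inequalities. Banerjee et al. [2] prove that water-filling is minimax optimal for equitable allocation with polymatroid requests. Azar et al. [1] obtain lower bounds by duality once a family of inputs has been chosen. To our knowledge, no earlier result gives matching bounds for an arbitrary valuation class. In spirit, our theorem is an unconditional online counterpart of Raghavendra's theorem for constraint satisfaction [15].

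## 2 The Online Bundle Allocation Problem

### 2.1 Problem Statement

A *setup* is a finite set $\mathcal M$ of knapsacks with known capacities $C_m>0$. A *type* consists of a finite set $I$ of *ports*, a weight $a_i>0$ for each port, and a value $v(S)\ge0$ for each bundle $S\subseteq I$, with $v(\emptyset)=0$. A *class* $\Gamma$ is any set of types in which some bundle has positive value.

**Assumption 2.1.** There is $U<\infty$ such that $v(S\cup\{i\})-v(S)\le Ua_i$ for all types in $\Gamma$ and all $S,i$.

Items arrive one at a time. An item reveals a type in $\Gamma$, a quantity $D>0$, and an arbitrary map $\pi:I\to\mathcal M$. The operator irrevocably chooses a probability distribution $y$ on bundles. Write
$$y_i=\sum_{S\ni i}y(S),\qquad v(y)=\sum_S y(S)v(S).$$
The operator earns $Dv(y)$, and port $i$ consumes $Da_iy_i$ units of knapsack $\pi(i)$. Capacities may not be exceeded.

An algorithm is *$\alpha$-competitive* if $\mathsf{OPT}\le\alpha\,\mathbb E[\mathsf{ALG}]$ on every fixed finite sequence, where $\mathsf{OPT}$ is the offline optimum. The *optimal competitive ratio* $\alpha^*(\Gamma)$ is the infimum of those $\alpha$ for which every setup admits an $\alpha$-competitive, possibly randomized, algorithm.

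### 2.2 Examples

**Multidimensional Knapsack and Online Packing.** A type is *all-or-nothing* if only the full bundle has positive value, which we denote by $v$. Let $\mathcal K(d,\theta)$ consist of the all-or-nothing types with at most $d$ ports and $L\le v/a_i\le U$, where $\theta=U/L$. An item is then a column of a packing linear program, with at most $d$ nonzero entries and a variable bounded by $D$.

**Matching and Combinatorial Auctions.** Unit-demand valuations give bipartite matching, budgeted allocation and multiple knapsack with assignment restrictions. Bounding the number of ports gives their bounded-degree versions. More generally, any class of valuations in a fractional online combinatorial auction is a class $\Gamma$ with unit weights.

The *$n$-fold choice* of a type has $n$ disjoint copies of its ports and value $\max_j v(S_j)$, where $S_j$ is the part of the bundle in copy $j$. A class is *closed under choice* if it contains all $n$-fold choices of its types.

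**Fractional Multiple Knapsack.** In FOMKP [19], an item receives a vector $z$ with $0\le z_m\le Y_m$ and $\sum_m z_m\le D$. Its value $g(z)$ is concave, satisfies $g(0)=0$, and has partial derivatives in $[L,U]$. Our analysis also covers these items.

## 3 Algorithms & Results

### 3.1 Online Threshold-Based Algorithms

A *threshold function* is a non-decreasing map $\phi:[0,1]\to[0,U]$. As in one-way trading [7], we identify it with a random price $\tau=\phi(X)$, where $X$ is uniform on $[0,1]$. Define
$$\Phi(w)=\int_0^w\phi(s)\,ds,\qquad W(p)=\mathbb E\big[\tau\mathbf 1\{\tau\le p\}\big].$$
For $p\ge0$ and $s,q\in[0,1]$, we have
$$\min_{w\in[0,1]}\{s\Phi(w)+p(1-w)\}=\mathbb E\min(p,s\tau),\tag{1}$$
$$\mathbb E\big[\min(p,\tau)-\min(p,(1-q)\tau)\big]=\int_{1-q}^1W(p/s)\,ds,\tag{2}$$
$$\int_0^\infty W(p)\,p^{-2}\,dp=\Pr(\tau>0)\le1.\tag{3}$$
The minimum in (1) is attained where $s\phi$ crosses $p$. Identity (2) follows by integrating the derivative of $s\mapsto\min(p,s\tau)$, and (3) follows from Fubini's theorem.

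Conversely, suppose that $W$ is non-decreasing, right-continuous, zero near $0$ and constant on $[U,\infty)$, and that the integral in (3) equals one. Then $dW(p)/p$ is the law of a price $\tau$ with this function $W$.

**The algorithm $\mathsf{OTA}_\phi$** [19, 24]. Let $w_m\in[0,1]$ be the utilized fraction of knapsack $m$. Consuming $z_m$ further units costs $C_m[\Phi(w_m+z_m/C_m)-\Phi(w_m)]$. Each item receives a feasible allocation that maximizes its *pseudo-utility*, defined as value minus total cost.

For general classes we use a refinement, related to the familiar device of splitting a resource into copies.

**The compartment algorithm $\mathsf{CTA}_{\phi,c,\delta}$.** The parameters are $c>0$ and $\delta\in(0,1)$. Represent knapsack $m$ by the interval $[0,C_m)$. Each point has a *level* in $[0,1]$, initially zero. Cut each item into equal portions whose quantity $D$ satisfies $D\sum_i a_i\le\delta\min_m C_m$. Process each portion as follows.

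1. In each knapsack $m$, select a set of lowest-level points of measure $D\sum_{i:\pi(i)=m}a_i$. Divide it among these ports, giving measure $Da_i$ to port $i$.
2. Cut the portion into finitely many pieces. A piece of quantity $D'$ owns a *block* of measure $D'a_i$ in the set of port $i$, on which the level is a constant $x_i$.
3. For each piece, choose $y$ with $x_i+y_i\le1$ for all $i$ such that
$$u+\sum_{i\in S}a_i\Phi(x_i+y_i)\ge c\,v(S)\quad\text{for all }S\subseteq I,\tag{4}$$
where $u=v(y)-\sum_i a_i[\Phi(x_i+y_i)-\Phi(x_i)]$. Raise the level of block $i$ to $x_i+y_i$.

All sets are finite unions of half-open intervals. The levels thus form a step function, and Step 2 is a common refinement of finitely many partitions. The consumption of a knapsack equals the integral of its levels, so capacities are respected. Step 3 is a convex feasibility problem.

### 3.2 Key Idea: Designing the Threshold Function via a One-Shot Pricing Game

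For a type and prices $p\in[0,\infty)^I$, let
$$h(p)=\max_{S\subseteq I}\Big\{v(S)-\sum_{i\in S}a_ip_i\Big\}.$$
A *probe* $b$ consists of a type in $\Gamma$, a price vector $p$, and a distribution $\sigma$ on bundles with marginals $\sigma_i$. For $t\in[0,U]$, set
$$R(t;b)=h(p)+\sum_{i\in I}a_i\big[\min(p_i,t)-\min(p_i,(1-\sigma_i)t)\big].\tag{5}$$
By Assumption 2.1, replacing each $p_i$ by $\min(p_i,U)$ changes neither $h$ nor $R$.

**Definition 3.1.** A random price $\tau\in[0,U]$ *secures* $c$ if $\mathbb E R(\tau;b)\ge c\,v(\sigma)$ for every probe $b$. The value $c(\Gamma)$ is the largest number that can be secured.

Probes with $p=0$ show that $c(\Gamma)\le1$. The largest number exists because $R$ is continuous in $t$ and the laws on $[0,U]$ form a weakly compact set.

To interpret (5), think of $\sigma$ as the offline decision, which is revealed after the online decision is made. If the offline solution takes port $i$, its knapsack is never requested again and its price falls to zero. Otherwise the price rises to $p_i/(1-\sigma_i)$, so the gamble is fair. The bracket in (5) is the expected decrease of $\min(p_i,t)$ in this gamble.

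The next two lemmas turn the two sides of the game into an algorithm and a hard instance.

**Lemma 3.2.** *If $\tau$ secures $c$, then Step 3 of $\mathsf{CTA}$ has a solution for every type in $\Gamma$ and every $x\in[0,1]^I$.*

**Lemma 3.3.** *Suppose that probes $b_1,\dots,b_J$ and weights $\lambda_j>0$ satisfy*
$$\sum_j\lambda_jR(t;b_j)<c\sum_j\lambda_jv_j(\sigma_j)\quad\text{for all }t\in[0,U].\tag{6}$$
*Then there is a setup on which no randomized algorithm is $(1/c)$-competitive.*

### 3.3 Summary of Results

**Theorem 3.4.** *For every class $\Gamma$ satisfying Assumption 2.1,*
$$\alpha^*(\Gamma)=1/c(\Gamma),$$
*with $1/0=\infty$. If $\tau$ secures $c>0$, then $\mathsf{CTA}_{\phi,c,\delta}$ is $\frac1{(1-\delta)c}$-competitive on every setup.*

**Theorem 3.5.** *If $\Gamma$ is also closed under choice, then $\tau$ secures $c$ if and only if*
$$h(p)+\sum_{i\in S}a_iW(p_i)\ge c\,v(S)\quad\text{for all types, all }p\ge0\text{ and all }S.\tag{7}$$
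*If $\tau$ secures $c(\Gamma)>0$, then $\mathsf{OTA}_\phi$ attains $\alpha^*(\Gamma)$.*

**Theorem 3.6.** *Let $d\ge2$ and $\theta\ge1$. Let $r\ge d-1$ and $\rho\ge r$ be the unique solutions of*
$$(r-1)(r+d-1)=d\,r\ln r,\qquad \rho-r=(d-1)\ln(\theta\rho/r).\tag{8}$$
*Then*
$$\alpha^*(\mathcal K(d,\theta))=1+\ln(\theta\rho)+\frac{d-1}{\rho}.\tag{9}$$
*The optimal ratio is the same if the variables have no upper bounds. For $d\ge3$, it is attained by $\mathsf{OTA}$ with an explicit threshold function.*

For $d=2$, the ratio is $\rho+1/\rho$, where $\rho-\ln\rho=1+\ln\theta$. A second dimension therefore already costs an additive term of order $\ln\ln\theta$.

**Theorem 3.7.** *Let $c\in(0,1)$ solve $c\ln\theta-\ln(1-c)=1$. The optimal competitive ratio of FOMKP over all setups, with arbitrary concave value functions, is $1/c$. It is attained by $\mathsf{OTA}_\phi$ with*
$$\phi(w)=\max\big\{(1-c)Le^{w},\ Ue^{(w-1)/c}\big\}.$$

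For $\theta=36$, the value used in the experiments of [19], this ratio is about $4.71$. The guarantees in [19] are about $4.84$ for aggregate values and $5.05$ for separable values.

Appendix A gives two further consequences. Theorem 3.4 extends to small indivisible items when the number of ports is bounded. For finite classes with rational data, $c(\Gamma)$ is computable to any accuracy.

## 4 Optimal Online Algorithms for Every Class

### 4.1 Proof of Theorem 3.4: Analyzing the Algorithm

*Proof of Lemma 3.2.* For distributions $y,\sigma$ on bundles, $w\in[0,1]^I$ and $p\in[0,\infty)^I$, define
$$\Lambda=v(y)-c\,v(\sigma)+\sum_i a_i\big[\Phi(x_i)-(1-\sigma_i)\Phi(w_i)+p_i(w_i-x_i-y_i)\big].$$
Maximizing separately over $y$ and $w$, and using (1) twice, gives
$$\begin{aligned}
\max_{y,w}\Lambda&=h(p)-c\,v(\sigma)+\sum_i a_i\big[\Phi(x_i)+p_i(1-x_i)-\mathbb E\min(p_i,(1-\sigma_i)\tau)\big]\\
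&\ge\mathbb E R(\tau;b)-c\,v(\sigma)\ \ge\ 0.
\end{aligned}$$
The function $\Lambda$ is continuous, concave in $(y,w)$ and affine in $(\sigma,p)$. Both domains are convex, and the first is compact. By the minimax theorem [17], a single pair $(y,w)$ satisfies $\Lambda\ge0$ for all $(\sigma,p)$.

Letting $p_i\to\infty$ shows that $x_i+y_i\le w_i\le1$. Now take $p=0$ and let $\sigma$ be the point mass at $S$. Since $\Phi$ is non-decreasing, the inequality $\Lambda\ge0$ remains true when $w_i$ is replaced by $x_i+y_i$. The result is (4). ∎

We next bound the competitive ratio of $\mathsf{CTA}$. Let piece $n$ have quantity $D_n$ and pseudo-utility $u_n$ per unit. Taking $S=\emptyset$ in (4) shows that $u_n\ge0$. Let $x_m(\cdot)$ be the final levels of knapsack $m$, and put $F_m=\int_0^{C_m}\Phi(x_m(s))\,ds$. The costs telescope, so
$$\mathsf{ALG}=\sum_nD_nu_n+\sum_mF_m.\tag{10}$$

An offline optimum induces a distribution on bundles for each piece. For a block $B$, let $\sigma_B\in[0,1]$ be the offline marginal of its port, and let $w_B$ be its level just after it is processed. Averaging (4) over the offline distributions gives
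$$c\,\mathsf{OPT}\le\sum_nD_nu_n+\sum_m\sum_{B\text{ in }m}|B|\,\sigma_B\,\Phi(w_B).\tag{11}$$
Offline feasibility means that $\sum_{B\text{ in }m}|B|\sigma_B\le C_m$.

Fix $m$, and let $\xi$ be the least number with $|\{x_m\le\xi\}|\ge\delta C_m$. Suppose that a block is selected at level $\ell$. At that moment the points of level below $\ell$ have measure less than $\delta C_m$. Levels never decrease, so $\ell\le\xi$.

It follows that, among the blocks containing a given point, only the last can have $w_B>\xi$. Therefore
$$\begin{aligned}
\sum_{B\text{ in }m}|B|\sigma_B\Phi(w_B)&\le C_m\Phi(\xi)+\sum_{B\text{ in }m}|B|\big(\Phi(w_B)-\Phi(\xi)\big)^+\\
&\le\int_0^{C_m}\max\{\Phi(x_m(s)),\Phi(\xi)\}\,ds\\
&\le F_m+\delta C_m\Phi(\xi)\ \le\ \frac{F_m}{1-\delta}.
\end{aligned}$$
The last two steps use $|\{x_m<\xi\}|\le\delta C_m$, which also gives $F_m\ge(1-\delta)C_m\Phi(\xi)$. Together with (10) and (11), this proves $(1-\delta)c\,\mathsf{OPT}\le\mathsf{ALG}$. Hence $\alpha^*(\Gamma)\le1/c(\Gamma)$.

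### 4.2 Proof of Theorem 3.4: Bounding the Optimal Competitive Ratio

Classical hard instances repeatedly withdraw the resources that the offline solution has used [10, 1]. We keep this idea. We also replenish the knapsacks so that their prices remain in a steady state, and condition (6) is what makes this possible. We use the following form of Strassen's theorem.

**Lemma 4.1** ([18]; see [16, Theorem 4.A.5]). *Let $X,Y$ be finitely supported real random variables with $\mathbb E\min(X,t)\le\mathbb E\min(Y,t)$ for all real $t$. Then they can be coupled so that $\mathbb E[X\mid Y]\le Y$.*

*Proof of Lemma 3.3.* We may assume that all prices are at most $U$. A *role* is a pair $e=(j,i)$, where $i$ is a port of probe $j$. Let $p_e$ and $\sigma_e$ be its price and marginal, and let $\mu_e=\lambda_ja_{ji}$. Put
$$H=\sum_j\lambda_jh_j(p_j),\qquad V=\sum_j\lambda_jv_j(\sigma_j),$$
$$\beta=\max_{t\in[0,U]}\sum_e\mu_e\big[\min(p_e,t)-\min(p_e,(1-\sigma_e)t)\big].$$
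Condition (6) says that $H+\beta<cV$.

**Step 1: A steady state for the prices.** Let $p'_e=\min\{U,p_e/(1-\sigma_e)\}$, with $p'_e=U$ if $\sigma_e=1$. Choose $p_0\in(0,U]$ no larger than any positive $p_e$. Writing $[p]$ for a unit mass at $p$, define two measures on $[p_0,U]$:
$$\nu=\sum_{e:p_e>0}\mu_e[p_e],\qquad \nu'=\sum_{e:p_e>0}\mu_e(1-\sigma_e)[p'_e]+\frac\beta{p_0}[p_0].$$
The measure $\nu$ describes the knapsacks that one round needs. The measure $\nu'$ describes the survivors of a round together with a supply of new knapsacks.

For $t\in[0,U]$ we have $(1-\sigma_e)\min(p'_e,t)=\min(p_e,(1-\sigma_e)t)$. The definition of $\beta$ thus gives
$$\int\min(p,t)\,d\nu(p)\le\int\min(p,t)\,d\nu'(p)\quad\text{for }t\in[p_0,U].\tag{12}$$
Taking $t=p_0$ shows that $\nu$ has no more mass than $\nu'$. Add an atom at zero to $\nu$ to make the masses equal. Then (12) holds for all real $t$. By Lemma 4.1, there is a Markov kernel $Q$ that maps $\nu'$ to $\nu$ and does not increase any price in expectation. If both measures vanish, no kernel is needed.

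**Step 2: The instance.** Let $N$ be large. Constants in $O(\cdot)$ do not depend on $N$. The setup has $O(N^3)$ knapsacks of capacity one. Each carries a price, which is used only to construct and analyze the input. Knapsacks that have not been introduced, and knapsacks that have been retired, have price zero. A retired knapsack is never requested again.

There are $N$ rounds. Each round has $N$ *groups* for each probe $j$. In such a group, each role $e=(j,i)$ is filled by $K_e=\lceil N\mu_e\rceil$ knapsacks of price $p_e$. All knapsacks in a round are distinct, and those in the first round are new. A round proceeds as follows.

1. Each group of probe $j$ releases one item of that probe's type for every way of choosing one knapsack per role. These items have equal quantities, which sum to $Nλ_j$.
2. After all items of the round have been allocated, each group independently draws $S\sim\sigma_j$. Its knapsacks in the ports of $S$, and those of price zero, are retired. The others receive their prices $p'_e$.
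3. We introduce $\lceil N^2\beta/p_0\rceil$ knapsacks of price $p_0$. These knapsacks and the survivors then change price independently according to $Q$.
4. The roles of the next round are filled with knapsacks of exactly the required prices. Any shortage is met by introducing knapsacks at those prices. Any surplus is retired.

The input does not depend on the algorithm's decisions.

We now estimate the shortages. For each positive price $p$ in the support of $\nu$, the demand is $N^2\nu(\{p\})+O(N)$. The supply also has mean $N^2\nu(\{p\})+O(N)$. It is a sum of independent terms: $O(N)$ terms of size $O(N)$ from the groups, and $O(N^2)$ indicators from the new knapsacks. Its variance is therefore $O(N^3)$, and the expected shortage is $O(N^{3/2})$.

Shortages at price zero cost nothing, and filling the first round costs $O(N^2)$. Hence the prices at which knapsacks are introduced have expected sum at most $N^3\beta+O(N^{5/2})$.

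**Step 3: The offline value.** Give every item the bundle $S$ drawn by its group. A knapsack in a port of $S$ receives load $N\mu_e/K_e\le1$ and is then retired. The other knapsacks of the group receive nothing. This solution is feasible, so $\mathbb E[\mathsf{OPT}]\ge N^3V$.

**Step 4: The online value.** Fix any algorithm. Let $P_m$ and $w_m$ be the current price and load of knapsack $m$, and consider
$$Z=\sum_mP_m(1-w_m)\ge0.$$
On an item of probe $j$ with quantity $D$, the algorithm earns
$$Dv_j(y)\le Dh_j(p_j)+D\sum_i a_{ji}y_ip_{ji}.$$
The last term is exactly the resulting decrease of $Z$.

Conditional on the past, including the algorithm's random choices, the random price changes do not increase any price in expectation. They therefore do not increase $Z$ in expectation. Retiring a surplus knapsack cannot increase $Z$, and introducing a knapsack increases $Z$ by its price. Since $Z$ starts at zero and stays non-negative,
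$$\mathbb E[\mathsf{ALG}]\le N^3(H+\beta)+O(N^{5/2}).$$
For large $N$ this is less than $c\,\mathbb E[\mathsf{OPT}]$. Thus the algorithm fails to be $(1/c)$-competitive on some sequence in the support. ∎

To complete the proof of Theorem 3.4, fix $c>c(\Gamma)$. Every law of $\tau$ satisfies $\mathbb E R(\tau;b)<c\,v(\sigma)$ for some probe $b$. For a fixed probe this condition is weakly open. By compactness, finitely many probes $b_1,\dots,b_J$ suffice for all laws.

As the law varies, the vectors $\big(\mathbb E R(\tau;b_j)-c\,v_j(\sigma_j)\big)_{j\le J}$ form a compact convex set that misses the non-negative orthant. Strict separation gives $\lambda\ge0$ whose inner product with each of these vectors is negative. Taking $\tau$ constant and dropping zero weights gives (6). Lemma 3.3 yields $\alpha^*(\Gamma)\ge1/c$, and we let $c\downarrow c(\Gamma)$. ∎

### 4.3 Proof of Theorem 3.5: Classes Closed under Choice

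We begin with the standard primal-dual analysis of $\mathsf{OTA}$, stated so that it covers both bundle items and FOMKP items. For an item $n$ and prices $P\in[0,\infty)^{\mathcal M}$, let $H_n(P)$ be the maximum of $g-P\cdot z$ over the item's allocations, ignoring capacities. Here $g$ is the value of an allocation and $z$ is its consumption vector.

**Lemma 4.2.** *Suppose that every allocation of every item satisfies*
$$H_n(P)+\sum_mz_mW(P_m)\ge c\,g\quad\text{for all }P\ge0.\tag{13}$$
*Then $\mathsf{OTA}_\phi$ is $(1/c)$-competitive.*

*Proof.* Extend $\Phi$ to a convex function on $\mathbb R$, with slope $0$ below $0$ and slope $U+1$ above $1$. The consumption of a knapsack can be reduced at a loss of at most $U$ per unit. So, with this extension, dropping the capacity constraints does not change the maximizers of pseudo-utility.

By the optimality condition for concave maximization, the allocation of item $n$ maximizes $g-P^n\cdot z$, where each $P^n_m$ is a subgradient of $\Phi$ at the utilization just after item $n$. By convexity, the cost of this allocation is at most $P^n\cdot z$.

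Let $w_m$ be the final utilization, and let $P_m$ be the right derivative of $\Phi$ at $w_m$. Then $P^n\le P$, so the pseudo-utility of item $n$ satisfies $u_n\ge H_n(P^n)\ge H_n(P)$. Moreover, for $0<\eta<1$,
$$W((1-\eta)P_m)\le\mathbb E\big[\tau\mathbf 1\{\tau<P_m\}\big]\le\Phi(w_m).$$
Apply (13) to the offline allocation of item $n$ at prices $(1-\eta)P$, and let $\eta\downarrow0$. Since $H_n$ is continuous, $c\,g_n\le u_n+\sum_mz_{nm}\Phi(w_m)$. Summing over the items gives
$$c\,\mathsf{OPT}\le\sum_nu_n+\sum_mC_m\Phi(w_m)=\mathsf{ALG}.\qquad∎$$

Now suppose that $\tau$ secures $c$, and fix a type, prices $p$ and a bundle $S$. Probe the $n$-fold choice of this type with prices $p$ on every copy. Let $\sigma$ take $S$ in one uniformly random copy. The value of $h$ is unchanged, so (2) gives
$$h(p)+\sum_{i\in S}a_i\,n\int_{1-1/n}^1W(p_i/s)\,ds\ge c\,v(S).$$
Since $W$ is right-continuous, letting $n\to\infty$ yields (7).

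Conversely, the right side of (2) is at least $qW(p)$. Averaging (7) over $S\sim\sigma$ therefore shows that $\tau$ secures $c$. The same averaging gives (13), so Lemma 4.2 and Theorem 3.4 complete the proof. ∎

## 5 Exact Competitive Ratios for Knapsack Problems

Throughout this section we normalize $L=1$ and $U=\theta$.

### 5.1 Proof of Theorem 3.6: Multidimensional Knapsack

By rescaling quantities, we may assume that every type has $v=1$ and $a_i\in[1/\theta,1]$. The game then simplifies.

**Lemma 5.1.** *For $c\in[0,1]$, a price $\tau$ secures $c$ on $\mathcal K(d,\theta)$ if and only if, for every type and every $p\ge0$,*
$$\sum_i a_ip_i\ge1\quad\Longrightarrow\quad\sum_i a_iW(p_i)\ge c.\tag{14}$$

*Proof.* If $\sum_i a_ip_i\ge1$, then $h(p)=0$. Let $\sigma$ be the full bundle with probability $q$ and the empty bundle otherwise. Using (2), dividing by $q$ and letting $q\downarrow0$ proves necessity.

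For sufficiency, fix a probe. Let $q$ be the probability of the full bundle, and let $s_0=\min\{1,\sum_i a_ip_i\}$. Then $v(\sigma)=q$, $h(p)=1-s_0$ and $\sigma_i\ge q$. Condition (14) applies to $p/s$ whenever $0<s\le s_0$. By (2),
$$\mathbb E R(\tau;b)\ge(1-s_0)+c\,(s_0-1+q)^+\ge cq.\qquad∎$$

Write $k=d-1$. The function $f(x)=\frac{(x-1)(x+k)}{dx}-\ln x$ vanishes at $1$, tends to infinity, and has derivative $\frac{(x-1)(x-k)}{dx^2}$. It therefore has exactly one root $r\ge k$, and $r=1$ when $d=2$. Since $x-k\ln x$ increases to infinity on $[k,\infty)$, the number $\rho$ is also well defined.

Let $\alpha$ be the right side of (9), and put
$$\ell=\frac1{r+k},\qquad\varepsilon=\frac1{\rho+k}.$$
Then $\varepsilon\le\ell\le r\ell\le\rho\varepsilon=1-k\varepsilon$. The first equation in (8) gives
$$\int_\ell^{r\ell}p^{-2}\,dp=d\ln r,\qquad\int_\ell^{r\ell}p\cdot p^{-2}\,dp=\ln r.\tag{15}$$
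Thus, for $d\ge3$, the density proportional to $p^{-2}$ on $[\ell,r\ell]$ has mean $1/d=\ell+(r\ell-\ell)/d$.

**Designing the threshold function.** Let $\kappa(p)=1$ for $p<\ell$, let $\kappa(p)=0$ for $p\ge r\ell$, and interpolate linearly in between. Define
$$G(p)=\frac{(p-\varepsilon\kappa(p))^+}{\rho\varepsilon},\qquad W(p)=\frac{\min\{\theta,G(p)\}}{\alpha}.\tag{16}$$
This $W$ is non-decreasing and right-continuous. It vanishes below $\varepsilon$ and is constant from $\theta\rho\varepsilon\le\theta$ onward.

For $d\ge3$ we have $\kappa(1/d)=k/d$, so (15) gives $\int_\ell^{r\ell}\kappa(p)p^{-2}dp=k\ln r$. For $d=2$ both sides vanish. By (8),
$$\int_\varepsilon^\infty\kappa(p)p^{-2}\,dp=(\rho-r)+k\ln r=k\ln(\theta\rho).$$
Consequently,
$$\alpha\int_0^\infty W(p)p^{-2}\,dp=\frac{\ln(\theta\rho)-\varepsilon k\ln(\theta\rho)}{\rho\varepsilon}+\frac1{\rho\varepsilon}=\ln(\theta\rho)+1+\frac k\rho=\alpha.$$
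Hence (16) defines a random price, and so a threshold function.

We verify (14) with $c=1/\alpha$. If some $G(p_i)\ge\theta$, then $a_iW(p_i)\ge1/\alpha$. Otherwise put $s_i=a_ip_i$, and pad this list with zeros to length $d$. We claim that $\sum_i\kappa(s_i)\le k$. This is clear if some $s_i\ge r\ell$, which always happens when $d=2$. In the remaining case,
$$\sum_i\kappa(s_i)\le\sum_i\frac{r\ell-s_i}{(r-1)\ell}\le\frac{dr\ell-1}{(r-1)\ell}=k.$$
Since $G(p)/p$ is non-decreasing and $a_i\le1$, it follows that
$$\alpha\sum_i a_iW(p_i)\ge\sum_iG(s_i)\ge\frac{1-k\varepsilon}{\rho\varepsilon}=1.$$
Thus $c(\mathcal K(d,\theta))\ge1/\alpha$.

**Bounding the value of the game.** We construct a measure $\mu$ on pairs $(a,p)$ with $a\in[1/\theta,1]^d$ and $\sum_i a_ip_i\ge1$. It will have total mass $\alpha$ and will satisfy
$$\int\sum_i a_i\mathbf 1\{p_i\in A\}\,d\mu\le\int_Ap^{-2}\,dp\quad\text{for all Borel sets }A\subseteq[0,\infty).\tag{17}$$
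Integrating (14) against $\mu$ and using (3) then gives $c\alpha\le1$ for every $c$ that can be secured.

We use a theorem of Wang and Wang [22]: *if a distribution has a monotone density on $[s,s']$ and its mean lies in $[s+(s'-s)/d,\ s'-(s'-s)/d]$, then there are $d$ random variables with this distribution whose sum is constant.* We also borrow from [22] the idea of combining such a coupling with oppositely ordered tails. For $\theta=1$, the resulting constant is the one that Vovk and Wang [21] found for harmonic means of p-values.

The measure $\mu$ has three parts.

*Part I.* This part has mass $\ln r$ and is absent when $d=2$. All weights equal one. Each price has density proportional to $p^{-2}$ on $[\ell,r\ell]$. By the quoted theorem, the prices can be coupled to have sum one. By (15), this part contributes exactly $p^{-2}dp$ on $[\ell,r\ell]$ to (17).

The other two parts are indexed by $t\in[r,\ \rho+k/(\rho\varepsilon))$, with measure $dt/k$. In both, $k$ ports have weight one and price $1/(t+k)$. Together these ports contribute $p^{-2}dp$ on a subinterval of $(0,\ell]$. The last port has weight $a(t)$ and price $P(t)$, and we need $a(t)P(t)\ge t/(t+k)$.

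*Part II: $r\le t\le\rho$.* Set
$$a(t)=\frac tr\,e^{-(t-r)/k},\qquad P(t)=\frac{r\,e^{(t-r)/k}}{t+k}.$$
Their product is $t/(t+k)$. Since $t\ge k$, the weight decreases from $a(r)=1$ to $a(\rho)=1/\theta$. Differentiation gives $P'/P^2=a/k$. The last port therefore contributes $p^{-2}dp$ on $[r\ell,\theta\rho\varepsilon]$.

*Part III: $t>\rho$.* Set
$$a(t)=\frac1\theta,\qquad\frac\theta{P(t)}=1+\frac k\rho-\frac{t-\rho}k.$$
Since $\rho t\ge k^2$, the right side is at most $1+k/t$. Hence $aP\ge t/(t+k)$. Again $P'/P^2=a/k$, so the last port contributes $p^{-2}dp$ on $[\theta\rho\varepsilon,\infty)$.

These price ranges overlap only at endpoints, so (17) holds. By (8), the total mass is
$$\ln r+\frac{\rho-r}k+\frac1{\rho\varepsilon}=\alpha.$$
Theorem 3.4 now gives (9).

**Unbounded variables.** An unbounded variable is equivalent to a sufficiently large quantity, so the upper bound persists. Necessity in Lemma 5.1 used only probes with $h(p)=0$. The compactness argument of Section 4.2 can therefore be run with these probes alone. For them, the bound in Step 4 does not depend on the quantities, so the lower bound persists too.

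**Optimality of $\mathsf{OTA}$ for $d\ge3$.** We have $r\ge e$. For $d\ge4$ this follows from $r\ge k$, and for $d=3$ it follows from $f(e)<0$. Equation (8) can be written as $(r-1)^2-d=dr(\ln r-1)$, so $(r-1)^2\ge d$. Hence
$$\frac{r+k}{(r-1)\rho}\le\frac{(r-1)(r+k)}{dr}=\ln r\le\ln(\theta\rho).$$
The function $G$ is continuous, and its slope is at most $1+\frac k\rho+\frac{r+k}{(r-1)\rho}\le\alpha$. Thus $W$ is 1-Lipschitz.

If $\sum_i a_ip_i<1$, raising the prices until the sum equals one increases $\sum_i a_iW(p_i)$ by at most $h(p)$. So (14) implies (7), which implies (13), and Lemma 4.2 applies. ∎

Finally, (8) gives $r=\Theta(d\ln d)$ and $r+k\ln\theta\le\rho\le2r+2k\ln\theta$. Hence $\rho=\Theta(d\ln(d\theta))$, which yields the growth rate stated in Section 1.

### 5.2 Proof of Theorem 3.7: Concave Value Functions

For $c'\in(0,1)$, define
$$W_{c'}(p)=\begin{cases}(p-1+c')^+,&p<1,\\ c'\min(p,\theta),&p\ge1.\end{cases}$$
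Direct integration gives $\int_0^\infty W_{c'}(p)p^{-2}dp=c'\ln\theta-\ln(1-c')$. For $c'=c$ this equals one, and the corresponding threshold function is the one in the theorem.

**Lower bound.** Consider all $n$-fold choices of one-port types with weight one and value $v\in[1,\theta]$. This class is closed under choice. Only bundles of size at most one are useful, so its items are linear FOMKP items.

Suppose that $\tau$ secures $c'$. Then (7) gives $(v-p)^++W(p)\ge c'v$. Taking $v$ to be the point of $[1,\theta]$ nearest to $p$ shows that $W\ge W_{c'}$. By (3), $c'\le c$. Theorem 3.4 gives the lower bound $1/c$.

**Upper bound.** We verify (13) for $W_c$. Given an allocation $z$ and prices $P$, define an allocation $z'\le z$ by
$$z'_m=\begin{cases}z_m,&P_m<1,\\ cz_m,&1\le P_m\le\theta,\\ 0,&P_m>\theta.\end{cases}$$
Concavity gives $g(cz)\ge c\,g(z)$. Moving from $cz$ to $z'$ and using the bounds on the partial derivatives, we obtain
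$$g(z')\ge c\,g(z)+(1-c)\sum_{P_m<1}z_m-c\theta\sum_{P_m>\theta}z_m.$$
Therefore
$$H_n(P)\ge g(z')-P\cdot z'\ge c\,g(z)-\sum_mz_mW_c(P_m).$$
Lemma 4.2 completes the proof. ∎

## 6 Concluding Remarks

For every class of bundle valuations with bounded marginal values, designing a threshold function and constructing a worst-case instance are the two sides of one game. Solving that game settles the competitive ratio, as we showed for multidimensional knapsack, online packing and FOMKP.

The guarantees hold on every setup. The matching lower bounds use many knapsacks and the freedom to attach any port to any knapsack. Better ratios may be possible when the number of knapsacks is fixed, as in [12]. The same is true when placements are restricted, for example to consecutive time slots, or when two ports must share a knapsack. Exact characterizations for these settings remain open.

## A Proofs of Further Consequences

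### A.1 Small Indivisible Items

Suppose that types have at most $d$ ports, that each item must receive a single bundle, and that $D\sum_i a_i\le\zeta\min_mC_m$ for every item. We show that the optimal randomized ratio tends to $\alpha^*(\Gamma)$ as $\zeta\to0$.

Put $\eta=\zeta^{1/3}$. Simulate the fractional algorithm with capacities $(1-\eta)C_m$, which preserves at least a $1-\eta$ fraction of the offline optimum. Sample each item's bundle independently from its fractional allocation, and discard the bundle if it does not fit.

The total sampled load of earlier items on knapsack $m$ has mean at most $(1-\eta)C_m$ and variance at most $\zeta C_m^2$. By Chebyshev's inequality, a given sampled bundle is discarded with conditional probability at most $d\zeta/(\eta-\zeta)^2$. This tends to zero.

For the lower bound, the items of Section 4.2 can be cut into arbitrarily small equal items without affecting the analysis. The offline solution there gives each item a single bundle.

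### A.2 Computability

Let $\Gamma$ be finite with rational data. Let $A$ be the maximum of $\sum_{i\in S}a_i/v(S)$ over all bundles of positive value. Replacing a bundle of value zero by $\emptyset$ in a probe preserves $v(\sigma)$ and does not increase $R$. We may therefore restrict attention to probes with $\sum_i a_i\sigma_i\le A\,v(\sigma)$.

The bracket in (5) equals $\int_{1-\sigma_i}^1t\,\mathbf 1\{st\le p_i\}\,ds$. Rounding $t$ down to a multiple of a rational $\eta>0$ reduces it by at most $\eta\sigma_i$. Hence some law on this finite grid secures $c(\Gamma)-A\eta$.

For rational $c$, the statement that some law on the grid secures $c$ is a first-order sentence over the real field. It is decidable by Tarski's theorem. Binary search on $c$, with $\eta$ small enough, therefore computes $c(\Gamma)$ to any prescribed accuracy.
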